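\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\AC}{\mathcal{AC}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\bdy}{\partial}
\renewcommand{\setminus}{\smallsetminus}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\preview}[2]{\medskip\noindent{\bf Theorem~\ref{#1}.}~{\em #2}\medskip}

\begin{document}

\title{Knots of prescribed distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Hempel distances arise when a core is removed from a handlebody of a given Heegaard splitting of genus $g\ge2$. Unless the manifold is $\#^g(S^2\times S^1)$, every integer not less than the original distance occurs, except for the value one in genus two. As an application, for all positive integers $(t,n)\ne(1,1)$ we find a knot in $S^3$ of tunnel number $t$ whose exterior has a minimal genus splitting of distance exactly $n$.
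\end{abstract}

\maketitle

\section{Introduction}

This paper is about knots whose exteriors have Heegaard splittings of a prescribed Hempel distance, in a prescribed ambient manifold. Suppose that $M=V\cup_S W$ is a Heegaard splitting and $V$ is a handlebody. Drilling a core $K$ out of $V$ leaves a compression body $V_K$, and $(V_K,W)$ is a splitting of the exterior $E(K)$. Drilling creates no new disks, so $d(V_K,W)\ge d(V,W)$. We ask which values $d(V_K,W)$ takes. Definitions are in Section~\ref{Sec:Prelim}.

Minsky, Moriah and Schleimer~\cite{MMS} proved that the values are unbounded for each splitting of $S^3$ of genus at least two. They observed that nothing of the kind can hold for the genus $g$ splitting of $\#^g(S^2\times S^1)$, whose two sides have the same disks, and they suggested stabilizing to treat other manifolds. Campisi and Rathbun~\cite{CR} then proved unboundedness for any splitting of a closed manifold after one stabilization. Both results give only lower bounds for the distance. We find the exact set of values, without stabilizing.

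\preview{Thm:Main}{Let $M=V\cup_S W$ be a Heegaard splitting of genus $g\ge2$ of a compact orientable $3$-manifold, with $V$ a handlebody and $W$ a nontrivial compression body. If $M\cong\#^g(S^2\times S^1)$ then $d(V_K,W)=0$ for every core $K$ of $V$. Otherwise, there is a core $K$ of $V$ with $d(V_K,W)=n$ if and only if
$$n\ge d(V,W)\quad\text{and}\quad(g,n)\ne(2,1).$$
If moreover $n>d(V,W)$, then $K$ can be chosen so that $E(K)$ has Heegaard genus $g$.}

For the three-sphere this gives:

\preview{Thm:Sphere}{Let $t$ and $n$ be positive integers. There is a knot in $S^3$ of tunnel number $t$ whose exterior has a genus $t+1$ splitting of distance exactly $n$ if and only if $(t,n)\ne(1,1)$. If $n\ge3$ there are infinitely many hyperbolic knots with these properties.}

For $n>\max\{d(V,W),1\}$ we also obtain links with any given number $k\le g$ of components (Theorem~\ref{Thm:Links}).

Exact distances were known when the manifold is allowed to vary. Ido, Jang and Kobayashi~\cite{IJK} realized all $g,n\ge2$ in closed manifolds, and Qiu, Zou and Guo~\cite{QZG} realized all $g\ge2$ and $n\ge1$ except $(g,n)=(2,1)$. The closest earlier result in a fixed manifold is due to Jin~\cite{Jin}: for $g\ge3$ and $n\ge2$ some \emph{link} in $S^3$ has an exterior with a genus $g$ splitting of distance $n$. Closely related to unboundedness without stabilization is another theorem of~\cite{CR}, that the disk sets of distinct handlebodies are at infinite Hausdorff distance.

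Our main tool is an addition formula, Theorem~\ref{Thm:Add}. If a nonseparating curve $a$ bounds a disk in neither of the compression bodies $U$ and $W$, then twisting $U$ along suitable band sums of $a$ makes its distance from $W$ equal to $d(U,a)+d(a,W)$. When $a$ bounds a disk in $V$ these twists extend over $V$, and this lets us raise the distance of a core one unit at a time.

Several ingredients are borrowed. Forcing geodesics through a curve by means of a large subsurface projection goes back to Masur and Minsky~\cite{MM}, and it is the method of \cite{IJK,QZG,Jin}. Jin also uses partial pseudo-Anosov maps built from twists along disks. The way we position a pseudo-Anosov map is adapted from~\cite{MMS}, and the limiting argument is that of Kobayashi~\cite{Ko} and Hempel~\cite{He}. Projections of disk sets are usually controlled by a theorem of Li~\cite{Li} and Masur and Schleimer~\cite{MS}, which would require $a$ to meet every disk. Our curves do not, and the projections may be unbounded. We show instead that they stay away from an open set of laminations, as soon as $a$ itself bounds no disk.

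\subsection*{Further questions}

Using work of Tomova, it is shown in~\cite{MMS} that a knot in $S^3$ with a genus $t+1$ splitting of distance greater than $2t+2b$ has no $(t,b)$--decomposition. We do not know whether, for fixed $t$ and $n\ge2$, the knots constructed here have unbounded genus $t$ bridge number. It would also be interesting to have an analogue of Theorem~\ref{Thm:Main} for bridge splittings, where unboundedness is due to Ichihara and Saito~\cite{IS}.

\section{Preliminaries}
\label{Sec:Prelim}

Our $3$-manifolds are compact, connected and orientable, with no spheres in the boundary. Throughout, $S$ is a closed orientable surface of genus $g\ge2$. A \emph{compression body} $W$ with $\bdy_+W=S$ is built from $S\times[0,1]$ by adding $2$-handles on one side and capping spheres with balls. It is \emph{trivial} if no handles are added, and it is a \emph{handlebody} if $\bdy_-W=\bdy W\setminus S$ is empty. A \emph{Heegaard splitting} expresses a manifold as two compression bodies glued along $\bdy_+$. The \emph{Heegaard genus} of the manifold is the least genus of such a splitting. The \emph{tunnel number} of a knot $K\subset S^3$ is one less than the Heegaard genus of $E(K)$.

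\subsection{Curves and projections}

A \emph{curve} is an essential, nonperipheral simple closed curve, taken up to isotopy. We fix a hyperbolic metric on $S$ and represent curves by geodesics when convenient. We write $i(\cdot,\cdot)$ for geometric intersection number and $\tau_x$ for the left Dehn twist about $x$. The curve graph $\calC_S$ has a vertex for each curve and an edge of length one for each disjoint pair. Its metric is $d$, and the distance between two sets is the least distance between their elements.

Let $a$ be a nonseparating curve and let $Y=S\setminus a$. Write $d_Y$ for the metric on the arc and curve graph $\AC(Y)$. For a curve $x\ne a$, the components of $x\cap Y$ are vertices of $\AC(Y)$. For sets $X,X'$ of curves other than $a$, let $d_Y(X,X')$ be the least distance between such a vertex coming from $X$ and one coming from $X'$. Disjoint curves give equal or adjacent vertices. Hence
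\begin{equation}
\label{Eq:Lip}
\text{a path from $X$ to $X'$ avoiding $a$ has length at least $d_Y(X,X')$.}
\end{equation}
Every vertex of $\AC(Y)$ is equal or adjacent to a curve. Two curves at distance $r$ in $\AC(Y)$ are joined by a path of curves in $Y$ of length at most $2r$ \cite[Lemma~2.2]{MM}.

A \emph{band sum} of $a$ is the boundary of a one-holed torus containing $a$.

\subsection{Meridians and cores}

A \emph{meridian} of $W$ is a curve in $S$ bounding a disk in $W$, and $\calD_W$ is the set of meridians. We abbreviate $d(\calD_W,x)$ to $d(W,x)$ or $d(x,W)$. The \emph{distance} of a splitting $(U,W)$ into nontrivial compression bodies is $d(U,W)=d(\calD_U,\calD_W)$. A band sum of a nonseparating meridian is a meridian, and the Dehn twist about a meridian extends over $W$.

A \emph{cut system} for a handlebody $V$ is a set of $g$ disjoint meridians with connected complement in $S$. A link $L\subset V$ is a \emph{core link} if $V_L=V\setminus n(L)$ is a compression body with $\bdy_+V_L=S$. A \emph{core} is a core link with one component. Given a cut system $a_1,\dots,a_g$, we may write $V$ as a boundary connected sum of solid tori with meridians $a_j$. We call their core circles $K_1,\dots,K_g$ \emph{dual} to the cut system. Any union of the $K_j$ is a core link.

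Call a splitting $V\cup_SW$ a \emph{double} if every curve in some cut system for the handlebody $V$ is a meridian of $W$. In this case $\calD_V=\calD_W$ and the manifold is $\#^g(S^2\times S^1)$. Conversely, a genus $g$ splitting of $\#^g(S^2\times S^1)$ is a double. Indeed, free groups of finite rank are Hopfian, so the fundamental groups of both handlebodies map isomorphically to that of the manifold.

\begin{lemma}
\label{Lem:Slopes}
Let $W$ be a compression body and let $Z\subset S$ be an essential subsurface. Suppose that $Z$ is a one-holed torus, or a four-holed sphere with at least three boundary circles that are not meridians. Then at most one nonperipheral curve of $Z$ is a meridian.
\end{lemma}

\begin{proof}
Distinct curves in a one-holed torus have nonzero algebraic intersection number, while two meridians do not. Suppose that $Z$ is a four-holed sphere and that $x,y$ are distinct nonperipheral curves of $Z$, both meridians. They intersect. Take disks bounded by $x$ and $y$ which meet only in arcs. An outermost subdisk of the second disk meets $S$ in an essential arc, with both ends on $x$, in one of the two pairs of pants of $Z\setminus x$. Surgery along this subdisk shows that the other two boundary circles of this pair of pants are meridians, a contradiction.
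\end{proof}

The next lemma reduces our work to handlebodies.

\begin{lemma}
\label{Lem:Fill}
Suppose that the curve $a$ is not a meridian of the compression body $W$. Then handlebodies can be glued to the components of $\bdy_-W$ so that $a$ is not a meridian of the resulting handlebody $W^+$.
\end{lemma}

\begin{proof}
The group $\pi_1(W)$ is the free product of a free group and the groups $\pi_1(F)$, where $F$ runs over the components of $\bdy_-W$. By Dehn's lemma, $a$ is represented by a nonempty reduced word. So it is enough to fill each $F$ in such a way that finitely many given nontrivial elements of $\pi_1(F)$ survive.

Closed orientable surface groups are fully residually free~\cite{BaG,BaB}: there is a homomorphism $\rho$ from $\pi_1(F)$ to a free group which kills none of the given elements. Realize $\rho$ by a map from $F$ to a rose, transverse to one point in each petal. The preimage of these points is a union of disjoint circles, and $\rho$ kills every loop in, or disjoint from, this union. So $\rho$ kills every curve of some pants decomposition of $F$, or one essential curve if $F$ is a torus. Glue in the handlebody having these curves as meridians. Then $\rho$ factors through its fundamental group, and the given elements survive.
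\end{proof}

\subsection{Waves and seams}

Let $H$ be a handlebody with boundary $S$. A multicurve $\mu$ is \emph{disk-busting} if $i(\mu,x)>0$ for every meridian $x$. Given such a $\mu$, fix a cut system $\calM$ minimizing $i(\calM,\mu)$, and let $P$ be the planar surface obtained by cutting $S$ along $\calM$. Every component of $\mu$ crosses $\calM$, so $\mu\cap P$ is a union of arcs. We call their proper isotopy classes in $P$ the \emph{$\mu$-seams} of $H$. A curve or geodesic lamination \emph{traverses} a $\mu$-seam if it meets $P$ in an arc of that class. A \emph{wave} is an essential arc in $P$ with both ends on one boundary circle.

The following is Whitehead's cut vertex argument~\cite{Wh}. For related statements see Starr's theorems, as presented in~\cite{Yo}, and \cite[Section~3]{CR}.

\begin{lemma}
\label{Lem:Seams}
No meridian of $H$ traverses all the $\mu$-seams of $H$.
\end{lemma}

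\begin{proof}
Suppose that the meridian $x$ does. Then $x$ crosses $\calM$, so by an outermost disk argument some component $\omega$ of $x\cap P$ is a wave. Since $x$ is simple and contains an arc of each class occurring in $\mu\cap P$, we may properly isotope $\omega$ off $\mu\cap P$.

Let $m^+$ be the circle of $\bdy P$ containing $\bdy\omega$. It is a copy of a curve $m\in\calM$, whose other copy we call $m^-$. A regular neighborhood of $m^+\cup\omega$ in $P$ has two further boundary circles $m'$ and $m''$. Both are meridians, and
$$i(m',\mu)+i(m'',\mu)\le i(m,\mu).$$
One of them, say $m'$, separates $m^+$ from $m^-$ in $P$, so replacing $m$ by $m'$ gives a cut system. As $\mu$ is disk-busting, $i(m'',\mu)>0$. Hence $i(m',\mu)<i(m,\mu)$, contrary to the choice of $\calM$.
\end{proof}

\subsection{Laminations}

Our references are \cite{CB,FLP,Iv}. A sequence of geodesic laminations \emph{approaches} $\lambda$ if the limit of each Hausdorff convergent subsequence contains $\lambda$. We use three standard facts.
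\begin{itemize}
\item If measured laminations converge projectively to $\lambda$, then their supports approach the support of $\lambda$.
\item If a sequence approaches $\lambda$ and $\lambda$ traverses a $\mu$-seam, then all but finitely many terms traverse it.
\item A pseudo-Anosov map $\Phi$ of $Y$ has fixed points $\lambda^\pm\in\PML(Y)$, which are minimal and fill $Y$. Its iterates $\Phi^N$ converge to $\lambda^+$ uniformly on compact subsets of $\PML(Y)\setminus\{\lambda^-\}$.
\end{itemize}
The next lemma is a relative version of the argument in \cite{Ko,He}.

\begin{lemma}
\label{Lem:Approach}
Let $\lambda$ be a minimal lamination filling $Y=S\setminus a$, and let $y_N$ be curves in $Y$ approaching $\lambda$. Let $x_N\ne a$ be curves in $S$ such that some component $\gamma_N$ of $x_N\cap Y$ does not cross $y_N$. Then the $x_N$ approach $\lambda$.
\end{lemma}

\begin{proof}
Pass to a subsequence along which $x_N$ has a Hausdorff limit $\Lambda$. No $\gamma_N$ is contained in the standard open collar of $a$. So, after passing to a further subsequence, unit tangent vectors to the $\gamma_N$ converge to a vector $v$ based in $Y$. Let $\ell$ be the maximal geodesic in $Y$ tangent to $v$. Every compact segment of $\ell$ is a limit of segments of the $\gamma_N$. Thus $\ell\subset\Lambda$. Also $\ell$ does not cross $\lambda$, since otherwise $\gamma_N$ would cross $y_N$ for large $N$.

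It follows that $\ell$ is a leaf of $\lambda$ or lies in a component of $Y\setminus\lambda$. These components are ideal polygons and two crowns, one on each side of $a$. The universal cover of a crown is convex and has a single lift of $a$ in its boundary. So $\ell$ cannot have both of its ends meeting or spiraling to $a$. Hence, if $\ell$ is not a leaf, one of its ends runs out a spike and is asymptotic to a leaf. In either case minimality implies that the closure of $\ell$ contains $\lambda$. Thus $\lambda\subset\Lambda$.
\end{proof}

\subsection{Distance and topology}

We will quote the following results. They are needed only for the statements about Heegaard genus, hyperbolicity and distance one.

\begin{enumerate}
\item[(T1)] A manifold with a splitting of distance at least three is \emph{simple}: it has no essential sphere, disk, annulus or torus \cite{Ha,CG,He,Sch}. If it has nonempty boundary, it is then hyperbolic by Thurston's hyperbolization theorem.
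\item[(T2)] A distance zero splitting of an irreducible manifold is stabilized~\cite{Wa}. Every genus two splitting of a closed manifold of Heegaard genus at most one is stabilized \cite{Ha,Wa,BO}, and so has distance zero.
\item[(T3)] Heegaard genus is additive under boundary connected sum~\cite{CG}.
\item[(T4)] (Johnson, Minsky and Moriah \cite[Theorem~1.1]{JMM}, in the case we need.) Let $H\cup_SH'$ be a splitting of a closed manifold, and let $a$ be a nonseparating curve which is a meridian of neither side. Put $Y=S\setminus a$. If $Q$ is a Heegaard surface of the same manifold and $d_Y(\calD_H,\calD_{H'})>2g(Q)+2$, then $Q$ can be isotoped to contain the compact surface $S\setminus n(a)$.
\item[(T5)] (Yang and Lei~\cite{YL}, sharpening Kobayashi and Qiu~\cite{KQ}.) Let a closed essential surface $F$ cut a manifold into $E_1$ and $E_2$. Suppose that each $E_j$ has a splitting, of genus $h_j$, whose distance exceeds twice the Heegaard genus of $E_j$. Then the amalgamation of these splittings, which has genus $h_1+h_2-g(F)$, is of minimal genus.
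\item[(T6)] (Lackenby~\cite{La}.) A simple manifold with nonempty boundary has only finitely many Heegaard surfaces of each genus, up to isotopy.
\end{enumerate}

\section{Adding distances}
\label{Sec:Add}

We now state and prove the addition formula.

\begin{theorem}
\label{Thm:Add}
Let $U$ and $W$ be nontrivial compression bodies with $\bdy_+U=\bdy_+W=S$. Let $a$ be a nonseparating curve which is a meridian of neither. Then there are band sums $b$ and $c$ of $a$ such that $\Phi=\tau_b\circ\tau_c^{-1}$ satisfies
$$d\big(\Phi^N(\calD_U),\calD_W\big)=d(U,a)+d(a,W)$$
for all sufficiently large $N$.
\end{theorem}

Put $Y=S\setminus a$. By Lemma~\ref{Lem:Fill}, there are handlebodies $U^+\supset U$ and $W^+\supset W$ in which $a$ is not a meridian. The proof has three steps.

\subsection*{Step 1}
Find a multicurve $\mu$ in $Y$ which is disk-busting for both $U^+$ and $W^+$.

\subsection*{Step 2}
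Find band sums $b,c$ of $a$ such that $\Phi=\tau_b\circ\tau_c^{-1}$ is pseudo-Anosov on $Y$, and each of its laminations $\lambda^\pm$ traverses all the $\mu$-seams of $U^+$ and of $W^+$.

\subsection*{Step 3}
Show that
\begin{equation}
\label{Eq:Diverge}
d_Y\big(\Phi^N(\calD_{U^+}),\calD_{W^+}\big)\to\infty\quad\text{as }N\to\infty.
\end{equation}

\subsection*{Conclusion}
Put $D=d(U,a)+d(a,W)$. Since $\Phi$ fixes $a$, the shortest path from $\Phi^N(\calD_U)$ to $\calD_W$ passing through $a$ has length exactly $D$. We have $\calD_U\subset\calD_{U^+}$ and $\calD_W\subset\calD_{W^+}$. So by \eqref{Eq:Lip} and \eqref{Eq:Diverge}, for large $N$ every path avoiding $a$ is longer than $D$. This proves the formula. The same reasoning proves it, with the same $\Phi$, for the pair $U^+,W^+$.

\subsection{Proof of Theorem~\ref{Thm:Add}}
It remains to prove the three steps.

\subsection*{Step 1}
Call a curve \emph{good} if it is a meridian of neither $U^+$ nor $W^+$. Thus $a$ is good. Let $Z$ be an essential one-holed torus, or an essential four-holed sphere with three good boundary circles. By Lemma~\ref{Lem:Slopes}, all but at most two of the nonperipheral curves of $Z$ are good.

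We first find a good band sum of $a$. Choose a one-holed torus in $Y$ and a good nonperipheral curve $y$ in it. Cutting $S$ along $a\cup y$ gives a connected surface with boundary circles $a^\pm$ and $y^\pm$. It contains a four-holed sphere $Z$ having $a^+$, $a^-$ and $y^+$ as three of its boundary circles. The fourth is homologous to $y$, so $Z$ is essential. Infinitely many curves of $Z$ separate $a^+\cup a^-$ from the other two boundary circles, and all of these are band sums of $a$. So one of them, say $e$, is good. Let $T$ be the one-holed torus bounded by $e$ which contains $a$.

Let $\mu$ be a maximal multicurve which contains $e$, misses the interior of $T$, and consists of good curves. Let $R\ne T$ be a component of $S$ cut along $\mu$. If $R$ is not a pair of pants, it contains either a one-holed torus or a four-holed sphere sharing three boundary circles with $R$. Then $R$ contains a good nonperipheral curve, contradicting maximality. So every such $R$ is a pair of pants.

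Now suppose that $x$ is a meridian of $U^+$ or of $W^+$ with $i(x,\mu)=0$. It is not a component of $\mu$, so it is a nonperipheral curve of $T$. But then $e$ is a band sum of $x$, and hence a meridian. This contradiction shows that $\mu$ is disk-busting for both handlebodies.

\subsection*{Step 2}
Homeomorphisms of $S$ preserving $a$ permute its band sums. Applying a high power of a pseudo-Anosov map of $Y$ to one band sum, we obtain two band sums $b_0$ and $c_0$ which together fill $Y$. By Thurston's construction~\cite{Th}, the map $\Phi_0=\tau_{b_0}\circ\tau_{c_0}^{-1}$ is pseudo-Anosov on $Y$. Let $\lambda_0^\pm$ be its laminations.

Let $\tau_\mu$ be the product of the twists about the components $\mu_j$ of $\mu$. As $r\to\infty$,
$$\tau_\mu^r(\lambda_0^\pm)\longrightarrow\Big[\sum_j i(\lambda_0^\pm,\mu_j)\,\mu_j\Big]\quad\text{in }\PML(Y).$$
All the coefficients are positive because $\lambda_0^\pm$ fill $Y$. So both sequences approach $\mu$. Fix $r$ so large that $\lambda^\pm=\tau_\mu^r(\lambda_0^\pm)$ traverse all the $\mu$-seams of both handlebodies. The curves $b=\tau_\mu^r(b_0)$ and $c=\tau_\mu^r(c_0)$ are band sums of $a$, and
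$$\Phi=\tau_b\circ\tau_c^{-1}=\tau_\mu^r\circ\Phi_0\circ\tau_\mu^{-r}$$
has laminations $\lambda^\pm$.

\subsection*{Step 3}
Suppose that \eqref{Eq:Diverge} fails. Then there is a constant $B$ such that, for infinitely many $N$, there are meridians $u_N\in\calD_{U^+}$ and $w_N\in\calD_{W^+}$, and components $\alpha_N$ of $u_N\cap Y$ and $\beta_N$ of $w_N\cap Y$, with
$$d_Y(\Phi^N(\alpha_N),\beta_N)\le B.$$
Choose curves $y_N$ and $z_N$ in $Y$ such that $y_N$ does not cross $\alpha_N$ and $z_N$ does not cross $\beta_N$. Then $\Phi^N(y_N)$ is joined to $z_N$ by a path of curves in $Y$ of length at most $2B+4$. Pass to a subsequence so that this length is constant and $y_N$ converges to some $\nu\in\PML(Y)$.

If $\nu=\lambda^-$, then the $y_N$ approach $\lambda^-$. By Lemma~\ref{Lem:Approach} so do the $u_N$. Hence $u_N$ eventually traverses all the $\mu$-seams of $U^+$, contradicting Lemma~\ref{Lem:Seams}.

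If $\nu\ne\lambda^-$, then $\Phi^N(y_N)\to\lambda^+$. Applying Lemma~\ref{Lem:Approach} once for each edge of the path shows that the $z_N$ approach $\lambda^+$. One more application shows that the $w_N$ do. Hence $w_N$ eventually traverses all the $\mu$-seams of $W^+$, again contradicting Lemma~\ref{Lem:Seams}. This proves \eqref{Eq:Diverge}, and with it Theorem~\ref{Thm:Add}. \qed

\section{Distance at least two}
\label{Sec:Large}

In this section and the next, $M=V\cup_SW$ is a splitting of genus $g\ge2$, with $V$ a handlebody and $W$ a nontrivial compression body.

\begin{theorem}
\label{Thm:Links}
Suppose that $(V,W)$ is not a double. Let $1\le k\le g$ and $n>\max\{d(V,W),1\}$. Then $V$ has a $k$-component core link $L$ such that $d(V_L,W)=n$ and $E(L)$ has Heegaard genus $g$. If $n\ge3$ there are infinitely many such links whose exteriors are hyperbolic and pairwise nonhomeomorphic.
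\end{theorem}

We begin with the construction that raises the distance by one.

\begin{lemma}
\label{Lem:Step}
Let $a$ be a nonseparating meridian of $V$ with $d(a,W)=m\ge1$. Then for each $1\le k\le g$ there is a $k$-component core link $L$ with $d(V_L,W)=m+1$. There is also a nonseparating meridian $a'$ of $V$ with $d(a',W)=m+1$.
\end{lemma}

\begin{proof}
Extend $a$ to a cut system $a=a_1,\dots,a_g$ with dual cores $K_1,\dots,K_g$. Let $L_0=K_1\cup\dots\cup K_k$ and $U=V_{L_0}$. The curve $a$ is isotopic in $U$ to an essential curve of $\bdy_-U$, so it is not a meridian of $U$. It is disjoint from the disk cutting off the solid torus about $K_1$, and this disk lies in $U$. Hence $d(U,a)=1$.

Let $\Phi$ be given by Theorem~\ref{Thm:Add}. Band sums of $a$ are meridians of $V$, so $\Phi$ extends to a homeomorphism of $V$. Thus $L_N=\Phi^N(L_0)$ is a core link, and $\calD_{V_{L_N}}=\Phi^N(\calD_U)$. For large $N$ we get $d(V_{L_N},W)=m+1$.

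For the last assertion take $k=1$, so that $a_2$ is a meridian of $U$. For large $N$ let $a'=\Phi^N(a_2)$. This is a nonseparating meridian of $V_{L_N}$, so $d(a',W)\ge m+1$. It is disjoint from $a$, so $d(a',W)\le m+1$.
\end{proof}

\begin{lemma}
\label{Lem:Base}
If $(V,W)$ is not a double, then $V$ has a nonseparating meridian $a$ with $d(a,W)=\max\{d(V,W),1\}$.
\end{lemma}

\begin{proof}
Suppose first that $V$ and $W$ have a common meridian $v$. Choose a cut system for $V$ which does not cross $v$. As the splitting is not a double, some curve $a$ of this system is not a meridian of $W$. Then $d(a,W)=1$.

Otherwise let $x_0,\dots,x_m$ be a shortest path from $\calD_W$ to $\calD_V$, where $m=d(V,W)\ge1$. If $x_m$ is nonseparating, take $a=x_m$. If it separates, then $x_{m-1}$ lies on one side of it, and we take for $a$ a nonseparating meridian of $V$ on the other side. Then $a$ is disjoint from $x_{m-1}$, so $d(a,W)=m$.
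\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Links}]
By Lemma~\ref{Lem:Base} and repeated use of Lemma~\ref{Lem:Step}, there is a nonseparating meridian $a$ of $V$ with $d(a,W)=n-1$. Construct $U$, $\Phi$ and $L_N$ from $a$ as in Lemma~\ref{Lem:Step}. Then $d(V_{L_N},W)=n$ for all large $N$.

We next compute the Heegaard genus. Let $U^+$ and $W^+$ be as in Section~\ref{Sec:Add}, and let $H_N$ be the handlebody with meridians $\Phi^N(\calD_{U^+})$. The closed manifold $M_N=H_N\cup_SW^+$ is obtained by gluing handlebodies to the boundary of $E(L_N)$. So every Heegaard surface of $E(L_N)$ is one of $M_N$, and it suffices to show that $M_N$ has Heegaard genus $g$ for large $N$.

When $g=2$ this follows from (T2), since $d(H_N,W^+)=d(U^+,a)+d(a,W^+)\ge2$. Suppose that $g\ge3$ and that $M_N$ has a Heegaard surface $Q$ of genus less than $g$. After stabilizing, $Q$ has genus $g-1$. By \eqref{Eq:Diverge} and (T4), for large $N$ we may isotope $Q$ to contain $Y_0=S\setminus n(a)$. This surface has genus $g-1$ and two boundary circles, so $Q\setminus Y_0$ consists of two open disks. A circle in one of these disks, running close to $\bdy Y_0$, is homotopic to $a$ in $M_N\setminus Y_0$. Hence $a$ is null-homotopic in $M_N\setminus Y_0$. On the other hand, $M_N\setminus Y_0$ is the union of $H_N\setminus Y_0$ and $W^+\setminus Y_0$ along an open annulus with core $a$. The curve $a$ has infinite order in both free groups, so
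$$\pi_1(M_N\setminus Y_0)=\pi_1(H_N)*_{\langle a\rangle}\pi_1(W^+)$$
and $a$ is nontrivial in this group. This is a contradiction.

Finally suppose that $n\ge3$. By (T1), $E(L_N)$ is simple and hyperbolic for large $N$. Let $I_N$ be the least intersection number between a meridian of $V_{L_N}$ and a meridian of $W$. This number is a homeomorphism invariant of the splitting. Distance in $\AC(Y)$ is bounded in terms of intersection number, so \eqref{Eq:Diverge} gives $I_N\to\infty$. Thus the splittings $(V_{L_N},W)$ fall into infinitely many homeomorphism classes. By (T6), so do the manifolds $E(L_N)$.
\end{proof}

\section{The set of all distances}
\label{Sec:All}

Distance one needs a separate treatment, since Theorem~\ref{Thm:Add} never produces it. We first recall the well-known obstruction in genus two.

\begin{lemma}
\label{Lem:GenusTwo}
No Heegaard splitting of genus two has distance one.
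\end{lemma}

\begin{proof}
Let $u$ and $w$ be distinct, disjoint meridians of the two sides. If one of them separates, call it $e$. Otherwise $u\cup w$ is nonseparating, as the genus is two, and we let $e$ be a band sum of $u$ disjoint from $w$. Each of $u$ and $w$ either equals $e$ or is nonperipheral in a one-holed torus bounded by $e$. So $e$ is a meridian of both sides, and the distance is zero.
\end{proof}

\begin{lemma}
\label{Lem:One}
Suppose that $g\ge3$, that $d(V,W)=0$, and that $(V,W)$ is not a double. Then $V$ has a core $K$ such that $d(V_K,W)=1$ and $E(K)$ has Heegaard genus $g$.
\end{lemma}

\begin{proof}
After taking a band sum if necessary, $V$ and $W$ have a separating common meridian $e$. It expresses the splitting as a connected sum of splittings $V_j\cup_{S_j}W_j$ of genus $g_j\ge1$, for $j=1,2$. The $W_j$ may be trivial.

We may arrange that $g_1\ge2$ and that $(V_1,W_1)$ is not a double. Indeed, at least one summand is not a double. If no such summand has genus at least two, then the other summand is a double of genus $g-1\ge2$. In this case we choose $e$ again, so as to cut a genus one double off that summand. What remains has genus $g-1$ and is not a double.

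We now choose a nonseparating meridian $a$ of $V_1$. If $W_1$ is trivial, any one will do. Otherwise Theorem~\ref{Thm:Links} gives a core $J$ of $V_1$ with $d((V_1)_J,W_1)>2g$, and we take $a$ to be a nonseparating meridian of $(V_1)_J$. Let $C$ be the compression body with $\bdy_+C=S_1$ having a single $2$-handle, attached along $a$. Then $F=\bdy_-C$ has genus $g_1-1\ge1$. Put
$$E_1=C\cup_{S_1}W_1.$$
If $W_1$ is nontrivial, this splitting has distance greater than $2g$, because $\calD_C\subset\calD_{(V_1)_J}$.

Regard $a$ as a meridian of $V$ lying on the $S_1$ side of $e$. Cut $V$ along the disk bounded by $a$ to get a handlebody $V'$ of genus $g-1\ge2$. Its boundary is $S'=F\,\#\,S_2$. Let $W'=(F\times[0,1])\,\natural\,W_2$, a compression body with $\bdy_+W'=S'$. It is nontrivial, since $e$ is a meridian, and it is not a handlebody. So $(V',W')$ is not a double. By Theorem~\ref{Thm:Links}, there is a core $K$ of $V'$ such that $d(V'_K,W')>2g$ and
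$$E_2=V'_K\cup_{S'}W'$$
has Heegaard genus $g-1$. The manifold $V_K$ is $V'_K$ with a $1$-handle attached, so $K$ is also a core of $V$.

The exterior $E(K)$ is built from $V'_K$ by attaching, in order: this $1$-handle; a $2$-handle along $e$ together with $W_2$; and $W_1$. The first two attachments take place in disjoint parts of $S'$, so their order may be reversed. This shows that
$$E(K)=E_2\cup_FE_1.$$

We claim that $E(K)$ is irreducible and has Heegaard genus $g$. By (T1), $E_2$ is simple. If $W_1$ is trivial, then $E(K)$ is the boundary connected sum of $E_2$ with a solid torus, and the claim follows from (T3). If $W_1$ is nontrivial, then $E_1$ is simple too. In particular $F$ is incompressible and neither piece is a product $F\times[0,1]$. So $F$ is essential and $E(K)$ is irreducible. By (T5), the Heegaard genus of $E(K)$ is $(g-1)+g_1-(g_1-1)=g$. This proves the claim.

By the claim and (T2), the genus $g$ splitting $(V_K,W)$ does not have distance zero. The curves $a\in\calD_{V_K}$ and $e\in\calD_W$ are disjoint, so its distance is one.
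\end{proof}

We can now prove the theorems stated in the introduction.

\begin{theorem}
\label{Thm:Main}
Let $M=V\cup_S W$ be a Heegaard splitting of genus $g\ge2$ of a compact orientable $3$-manifold, with $V$ a handlebody and $W$ a nontrivial compression body. If $M\cong\#^g(S^2\times S^1)$ then $d(V_K,W)=0$ for every core $K$ of $V$. Otherwise, there is a core $K$ of $V$ with $d(V_K,W)=n$ if and only if
$$n\ge d(V,W)\quad\text{and}\quad(g,n)\ne(2,1).$$
If moreover $n>d(V,W)$, then $K$ can be chosen so that $E(K)$ has Heegaard genus $g$.
\end{theorem}

\begin{proof}
For every core $K$ the set $\calD_{V_K}$ is a nonempty subset of $\calD_V$. This settles the case of a double, that is, the case $M\cong\#^g(S^2\times S^1)$. Together with Lemma~\ref{Lem:GenusTwo}, it also shows that the conditions on $n$ are necessary.

Suppose that the splitting is not a double and that $n$ satisfies the conditions. If $n=d(V,W)$, choose a meridian $v$ of $V$ with $d(v,W)=n$. Cutting $V$ along the disk bounded by $v$ leaves one or two handlebodies of positive genus. Let $K$ be a core of one of them. Then $K$ is a core of $V$ and $v\in\calD_{V_K}$, so $d(V_K,W)=n$.

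If $n>\max\{d(V,W),1\}$, apply Theorem~\ref{Thm:Links} with $k=1$. In the only remaining case $d(V,W)=0$, $n=1$ and $g\ge3$, and Lemma~\ref{Lem:One} applies.
\end{proof}

\begin{theorem}
\label{Thm:Sphere}
Let $t$ and $n$ be positive integers. There is a knot in $S^3$ of tunnel number $t$ whose exterior has a genus $t+1$ splitting of distance exactly $n$ if and only if $(t,n)\ne(1,1)$. If $n\ge3$ there are infinitely many hyperbolic knots with these properties.
\end{theorem}

\begin{proof}
Lemma~\ref{Lem:GenusTwo} excludes $(t,n)=(1,1)$. In the other cases apply Theorem~\ref{Thm:Main} to the standard genus $t+1$ splitting of $S^3$, which has distance zero. The resulting exterior has Heegaard genus $t+1$, so the knot has tunnel number $t$. The last sentence follows from Theorem~\ref{Thm:Links}.
\end{proof}

\end{document}
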